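\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\T}{\mathcal T}
\newcommand{\Eig}{\operatorname{Eig}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}

\begin{document}

\title{Measurable eigenvalues of minimal Cantor systems of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the measure theoretical eigenvalues of every minimal Cantor system by a zero-one law, valid in any Bratteli-Vershik representation. When the number of vertices per level is bounded, we obtain a second characterization by a series which involves only consecutive levels and needs no telescoping. This one fails as soon as the number of vertices is allowed to tend to infinity. Finally, we determine the groups of eigenvalues of Toeplitz subshifts of finite topological rank: irrational eigenvalues already occur in rank two.
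\end{abstract}

\maketitle

\section{Introduction}

For primitive substitutions, measurable and continuous eigenvalues are the same \cite{Dek,Host}. They can differ for linearly recurrent systems, where each kind is characterized by a series \cite{CDHM,BDM05}. In an arbitrary minimal Cantor system, measurable eigenvalues can be described through the almost sure convergence of entrance times corrected by unknown phases \cite{BDM05}. One would like to replace this description by a condition that is read on a Bratteli diagram.

Conditions of this sort have been found under a finite rank assumption. Bressaud, Durand and Maass \cite{BDM10} gave a necessary condition, and showed that diagrams of Toeplitz type and finite rank have only rational eigenvalues. For such diagrams, assumed to be proper and clean, Durand, Frank and Maass \cite[Theorem 3]{DFM15} characterized the non continuous eigenvalues by the convergence to $1$ of certain exponential sums. In \cite{DFM19} they removed the Toeplitz hypothesis. That article treats continuous eigenvalues in any rank, but its measurable criteria still require a proper and clean representation of finite rank. The recent $S$-adic criteria of \cite{BCE} concern continuous eigenvalues.

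\medskip

Our main result (Theorem \ref{theo:main}) removes all of these hypotheses. It applies to every representation of every minimal Cantor system, and so to every Toeplitz subshift. It is also stronger in finite rank. The exponential sums obey a zero-one law, so to obtain an eigenvalue it is enough to check that one of them does not tend to $0$.

These sums involve arbitrarily distant levels. It is then natural to ask for a series in consecutive levels of the given diagram, as in the linearly recurrent case. Theorem \ref{theo:series} gives such a criterion for all diagrams with a bounded number of vertices per level, with no telescoping and no cleanliness. It also shows that no growth of the number of vertices to infinity, however slow, can be allowed.

The other half of the theorem of \cite{DFM15} restricts the possible eigenvalues. One may ask whether this restriction holds for all Toeplitz subshifts of finite topological rank, or only for those having a Toeplitz type diagram of finite rank. Fuhrmann, Kellendonk and Yassawi \cite{FKY} left open whether these two classes differ. Gao, Li, Peng and Sun \cite{GLPS} built a Toeplitz subshift of topological rank two with no Toeplitz type diagram of rank two. We show (Theorem \ref{theo:model} and Corollary \ref{coro:groups}) that topological rank two puts no restriction on the non continuous eigenvalues. In particular, the two classes are different.

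\medskip

Several of our tools come from earlier work. Twisted incidence matrices are used in spectral theory by Bufetov and Solomyak \cite{BS}, and Theorem \ref{theo:main} can be seen as a matrix analogue of the rank one criterion of Choksi and Nadkarni \cite{CN}. Its proof rests on the convergence of decreasing orthogonal projections and, for its last part, on the argument behind Robinson's uniform Wiener-Wintner theorem \cite{Rob}. The martingale approach to eigenfunctions is that of \cite{CDHM,BDM05}. Lemma \ref{lemm:barrier} is a variant of Sonin's theorem on barriers \cite{Son87,Son08}. Theorem \ref{theo:model} is a finite rank version of a theorem of Downarowicz and Lacroix \cite{DL98}, and uses the classical technique of replacing bad blocks.

\medskip

Section 2 fixes the notation. The results are stated and compared with \cite{DFM15} in Section 3. Section 4 contains the technical lemmas and Section 5 the proofs. Section 6 presents two examples, the first of which shows that Theorem \ref{theo:series} is sharp.

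\section{Basic definitions}

\subsection{Dynamical systems and eigenvalues}
Let $(X,T)$ be a minimal Cantor system and $\mu$ an ergodic probability measure. We denote by $\Eig_\mu$ the group of those $\lambda\in\Sone$ for which $f\circ T=\lambda f$ has a non zero solution in $L^2(\mu)$, and by $\Eig_c$ the subgroup of those for which it has a non zero continuous solution. By ergodicity, each eigenspace is spanned by one function of modulus $1$.

\subsection{Bratteli-Vershik representations}
We mostly follow the notation of \cite{DFM15}.

\subsubsection{Ordered diagrams}
A Bratteli diagram has finite vertex sets $V_0=\{v_0\},V_1,\ldots$ and finite sets $E_n$ of edges from $V_{n-1}$ to $V_n$. We write $\mathsf s(e)$ for the initial vertex of $e$, and $M_n(u,v)$ for the number of edges from $u\in V_{n-1}$ to $v\in V_n$. The set of paths from $V_m$ to $V_n$ is $E_{m,n}$, and $E_{m,n}(u,v)$ consists of those going from $u$ to $v$. We put $h_n(v)=\#E_{0,n}(v_0,v)$.

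In an ordered diagram, the edges ending at each vertex $v$ are totally ordered. The list of their initial vertices, in increasing order, is the \emph{word of $v$}. Two paths with the same end are compared at the last edge where they differ.

Assume that the diagram is simple, that its space $X$ of infinite paths $x=(x_1,x_2,\ldots)$ is infinite, and that it has a unique maximal path $x_{\max}$ and a unique minimal path $x_{\min}$. The Vershik map $T$ sends $x_{\max}$ to $x_{\min}$ and any other path to its successor. Then $(X,T)$ is a minimal Cantor system, and every minimal Cantor system has such a \emph{representation} \cite{HPS}. We impose no further condition on representations. The \emph{topological rank} is the least value of $\sup_n\#V_n$ over all of them. A system of finite topological rank is an odometer or a subshift \cite{DM}.

\subsubsection{Kakutani-Rohlin partitions}
Let $\tau_n(x)\in V_n$ be the end of $x_n$. Let $B_n(v)$ be the cylinder of the maximal path from $v_0$ to $v\in V_n$, and $B_n=\bigcup_vB_n(v)$. The \emph{tower} $\{\tau_n=v\}$ is the disjoint union of the levels $T^{-j}B_n(v)$, $0\le j<h_n(v)$. We set $r_n(x)=j$ on such a level. The levels of all these towers generate a finite $\sigma$-algebra $\T_n$, and the $\T_n$ increase to the Borel $\sigma$-algebra. The sets $B_n$ decrease to $\{x_{\max}\}$, so $\min_vh_n(v)\to\infty$.

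For $e\in E_{m,n}$ put $r(e)=\sum_{e'\succ e}h_m(\mathsf s(e'))$, the sum being over the paths of $E_{m,n}$ larger than $e$. Then
\begin{equation}\label{eq:return}
r_n(x)=r_m(x)+r(x_{m+1},\ldots,x_n).
\end{equation}

\subsubsection{Invariant measures}
Every invariant probability measure satisfies $\mu(B_n)\to0$ and
\begin{equation}\label{eq:measure}
\mu(\tau_n=u)=\sum_{v\in V_{n+1}}\frac{h_n(u)M_{n+1}(u,v)}{h_{n+1}(v)}\,\mu(\tau_{n+1}=v).
\end{equation}
For fixed $v$, the fractions in \eqref{eq:measure} add up to $1$ over $u$.

The \emph{proper and clean} representations of \cite{DFM15,DFM19} have $V_n=\{1,\ldots,d\}$ and positive incidence matrices. For each ergodic $\mu$ they provide a non empty set $I_\mu$ of vertices such that $\inf_n\mu(\tau_n=v)>0$ if $v\in I_\mu$, and $\mu(\tau_n=v)\to0$ otherwise. In general such a representation is reached only by telescoping.

\subsection{Twisted incidence matrices}
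Fix $\lambda\in\Sone$. For $1\le m<n$ define the $V_m\times V_n$ matrix
$$
N_{m,n}(u,v)=\frac{h_m(u)}{h_n(v)}\sum_{e\in E_{m,n}(u,v)}\lambda^{r(e)},
$$
and write $N_n=N_{n,n+1}$. By \eqref{eq:return}, $N_{m,n}=N_m\cdots N_{n-1}$. We set
\begin{gather*}
\Phi_{m,n}(v)=\sum_{u\in V_m}|N_{m,n}(u,v)|\in[0,1],\\
\Phi^\mu_{m,n}=\sum_{v\in V_n}\mu(\tau_n=v)\,\Phi_{m,n}(v),\qquad
\Phi^*_{m,n}=\max_{v\in V_n}\Phi_{m,n}(v).
\end{gather*}
To a row vector $g\in\CC^{V_n}$ we associate the function $\widehat g=\lambda^{-r_n}\,g\circ\tau_n$ and the norm
$$
\|g\|_\mu=\|\widehat g\|_1=\sum_{v\in V_n}\mu(\tau_n=v)|g(v)|.
$$

\subsection{Systems of Toeplitz type}
A diagram is of \emph{Toeplitz type} if, for each $n$, all vertices of $V_n$ receive the same number $q_n$ of edges. Then $h_n(v)=p_n=q_1\cdots q_n$. Put $q_{m,n}=p_n/p_m$. We have $r(e)=p_m\bar s(e)$ for $e\in E_{m,n}$, where $\bar s(e)$ is the number of paths larger than $e$. With $\overline S_{m,n}(u,v)=\{\bar s(e);\ e\in E_{m,n}(u,v)\}$, we get
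\begin{equation}\label{eq:toeplitz}
\Phi_{m,n}(v)=\sum_{u\in V_m}\frac{\bigl|\sum_{s\in\overline S_{m,n}(u,v)}\lambda^{-p_ms}\bigr|}{q_{m,n}}.
\end{equation}
For these diagrams, $\Eig_c=\{\lambda;\ \lambda^{p_n}=1\text{ for some }n\}$ (see \cite[Section 3]{DFM15}).

The (infinite) Toeplitz subshifts are exactly the minimal subshifts that are almost one-to-one extensions of an odometer, which is then their maximal equicontinuous factor \cite{Dow}. Each of them has a representation of Toeplitz type \cite{GJ}.

\subsection{Measure theoretical rank}\label{sec:rank}
Let $(Y,\nu,S)$ be an invertible ergodic system on a non atomic standard probability space. It has \emph{rank at most $r$} (see \cite{Fer}) if the following holds for every finite partition $\xi$ and every $\delta>0$. There are at most $r$ disjoint Rohlin towers, each level being labelled with an atom of $\xi$, such that the points which lie in a level and belong to its label have measure larger than $1-\delta$.

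All heights may be assumed larger than a given $H$. Indeed, in towers of height at most $H$ the correctly labelled points have measure at most $rH\max_{A\in\xi}\nu(A)$, and this is small after refining $\xi$.

\section{Eigenvalues in arbitrary rank}

We first recall Theorem 3 of \cite{DFM15}. Consider a proper and clean representation of Toeplitz type and rank $d$, and let $\lambda$ be a root of unity of order $b$. Then $\lambda\in\Eig_\mu\setminus\Eig_c$ if and only if
\begin{itemize}
\item[(a)] $1<b/(b,p_n)\le d$ for all large $n$, and
\item[(b)] for every $v\in I_\mu$, the sum \eqref{eq:toeplitz} tends to $1$ as $m\to\infty$, uniformly in $n>m$.
\end{itemize}
Our main result is the following.

\begin{theo}\label{theo:main}
Let $(X,T)$ be a minimal Cantor system given by any Bratteli-Vershik representation. Let $\mu$ be an ergodic probability measure and $\lambda\in\Sone$. For each $m\geq1$, the sequences $(\Phi^\mu_{m,n};n>m)$ and $(\Phi^*_{m,n};n>m)$ are non increasing. Call $\Phi^\mu_m$ and $\Phi^*_m$ their limits. Then $\Phi_{m,n}\circ\tau_n\to\Phi^\mu_m$ in $L^1(\mu)$ as $n\to\infty$, and the following hold.
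\begin{enumerate}
\item If $\lambda$ is an eigenvalue for $\mu$, with eigenfunction $f$ of modulus $1$, then $\Phi^\mu_m=\|\EE(f|\T_m)\|_1$. In particular, $\Phi^\mu_{m,n}\to1$ as $m\to\infty$, uniformly in $n>m$.
\item If $\lambda$ is not an eigenvalue for $\mu$, then $\Phi^\mu_m=0$ for every $m$.
\item If $\lambda$ is an eigenvalue for at least one ergodic measure, then $\Phi^*_m\to1$. Otherwise, $\Phi^*_m=0$ for every $m$.
\end{enumerate}
\end{theo}

The quantities in statement (3) depend only on $\lambda$ and on the ordered diagram. When some towers have measure bounded away from $0$, the criterion can be tested on them alone.

\begin{coro}\label{coro:heavy}
Suppose that $v_n\in V_n$ and $\mu(\tau_n=v_n)\ge\delta>0$ for all $n\geq 1$. The following are equivalent:
\begin{enumerate}
\item $\lambda$ is an eigenvalue for $\mu$;
\item $\Phi_{m,n}(v_n)\to1$ as $m\to\infty$, uniformly in $n>m$;
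\item for some $m$ and some $u\in V_m$, $N_{m,n}(u,v_n)$ does not tend to $0$ as $n\to\infty$.
\end{enumerate}
\end{coro}

\begin{coro}\label{coro:toeplitz}
Consider a representation of Toeplitz type, of any rank. Then $\lambda\in\Sone$ is a non continuous eigenvalue for $\mu$ if and only if $\lambda^{p_n}\ne1$ for all $n$ and, for some $m$ and some $u\in V_m$,
$$
\limsup_{n\to\infty}\sum_{v\in V_n}\mu(\tau_n=v)\,
\frac{\bigl|\sum_{s\in\overline S_{m,n}(u,v)}\lambda^{-p_ms}\bigr|}{q_{m,n}}>0 .
$$
Moreover, $[\Eig_\mu:\Eig_c]\le\liminf_n\#V_n$.
\end{coro}

In finite rank the bound on the index goes back to \cite{BDM10}. Since the eventual value of $b/(b,p_n)$ is the order of $\lambda$ modulo $\Eig_c$, the two corollaries contain the theorem recalled above. They also show that in (b) one vertex of $I_\mu$ is enough, and that convergence to $1$ can be replaced by non convergence to $0$ for one value of $m$.

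\medskip

We now turn to consecutive levels. Let $\lambda$ be a root of unity of order $b$, and consider subsets $W_n\subseteq V_n$ and colourings $k_n:W_n\to\ZZ/b\ZZ$. An edge $e$ from $u\in V_n$ to $v\in V_{n+1}$ is \emph{coherent} if either $u\notin W_n$ and $v\notin W_{n+1}$, or
$$
u\in W_n,\quad v\in W_{n+1}\quad\text{and}\quad r(e)=k_{n+1}(v)-k_n(u)\mod b .
$$

\begin{theo}\label{theo:series}
Let $(X,T)$ be a minimal Cantor system given by a representation with $\sup_n\#V_n<\infty$. Let $\mu$ be an ergodic probability measure and $\lambda\in\Sone$. The following are equivalent:
\begin{enumerate}
\item $\lambda$ is an eigenvalue for $\mu$;
\item there are sets $W_n\subseteq V_n$ with $\mu(\tau_n\in W_n)\not\to0$, and vectors $g_n\in\CC^{V_n}$ of modulus $1$ on $W_n$ and zero elsewhere, such that
\begin{equation}\label{eq:series}
\sum_{n\ge1}\|g_{n+1}-g_nN_n\|_\mu<\infty .
\end{equation}
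\end{enumerate}
If $\lambda$ is a root of unity of order $b$, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item there are sets $W_n\subseteq V_n$ with $\mu(\tau_n\in W_n)\not\to0$, and colourings $k_n:W_n\to\ZZ/b\ZZ$, such that
$$
\sum_{n\ge1}\mu\{x;\ x_{n+1}\text{ is not coherent}\}<\infty .
$$
\end{enumerate}
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ hold for every representation. On the other hand, for every sequence $d_n\to\infty$ there is a representation of Toeplitz type, with $\#V_n\le d_n$ for all large $n$, for which $\lambda=-1$ satisfies $(1)$ but not $(2)$.
\end{theo}

For a Toeplitz type diagram of bounded rank all eigenvalues are roots of unity, so condition (3) decides all of them. It is a form of \cite[Corollary 4]{DFM15} in which the diagram need not be proper or clean and is not telescoped. Likewise, condition (2) should be compared with the criterion with phases of \cite[Theorem 17]{DFM19}, which concerns proper and clean representations.

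\medskip

Our last theorem shows that condition (a) comes from the equality of the heights. It does not follow from finite topological rank, even for Toeplitz subshifts.

\begin{theo}\label{theo:model}
Let $(Y,\nu,S)$ be an ergodic system of rank at most $r$. Let $\pi$ be a measure theoretical factor map onto an infinite odometer $Z$, and assume that $\pi$ is not an isomorphism. Then $(Y,\nu,S)$ is isomorphic to a uniquely ergodic Toeplitz subshift of topological rank at most $r+1$ whose maximal equicontinuous factor is $Z$.
\end{theo}

The bound $r+1$ is optimal for $r=1$, because systems of topological rank one are odometers. For larger $r$ we do not know whether it can be lowered to $r$.

\begin{coro}\label{coro:groups}
Let $G_0\subsetneq G$ be subgroups of $\Sone$. There is a Toeplitz subshift with an ergodic measure $\mu$ such that $\Eig_c=G_0$ and $\Eig_\mu=G$ if and only if $G$ is countable and $G_0$ is an infinite group of roots of unity. In that case the subshift can be chosen uniquely ergodic, with discrete spectrum and of topological rank two. If $[G:G_0]=\infty$, it has no Toeplitz type representation of finite rank.
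\end{coro}

Without a bound on the rank, the realization of these groups $G$ is due to Downarowicz and Lacroix \cite{DL96}.

\section{Main technical lemmas}

\subsection{Projections associated to the towers}
Fix an ergodic measure $\mu$ and $\lambda\in\Sone$. Let $A_n$ be the conditional expectation with respect to $(x_{n+1},x_{n+2},\ldots)$. As $\mu$ is invariant, $A_n\phi(x)$ is the mean of $\phi$ over the $h_n(\tau_n(x))$ paths that agree with $x$ after level $n$. Define
$$
Q_n\phi=\lambda^{-r_n}A_n(\lambda^{r_n}\phi).
$$
Let $H=\{\phi\in L^2(\mu);\ \phi\circ T=\lambda\phi\}$ and let $Q$ be the orthogonal projection onto $H$.

\begin{lemm}\label{lemm:proj}
\begin{enumerate}
\item $|Q_n\phi|\le A_n|\phi|$. In particular, $Q_n$ contracts the $L^1$ norm.
\item $Q_{n+1}Q_n=Q_{n+1}$. For every $\phi\in L^2(\mu)$ we have $Q_n\phi\to Q\phi$ in $L^2(\mu)$ and $\sum_n\|Q_n\phi-Q_{n+1}\phi\|_2^2\le\|\phi\|_2^2$.
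\item If $g\in\CC^{V_m}$, then $Q_m\widehat g=\widehat g$ and $Q_n\widehat g=\widehat{gN_{m,n}}$ for $n>m$.
\end{enumerate}
\end{lemm}

\begin{proof}
Statement (1) is clear. The operator $Q_n$ is the orthogonal projection onto the space $H_n$ of those $\phi$ for which $\lambda^{r_n}\phi$ does not depend on $(x_1,\ldots,x_n)$ once the later edges are fixed. Outside $B_n$, the map $T$ changes only the first $n$ edges, and $r_n\circ T=r_n-1$. Hence
$$
H_n=\{\phi;\ \phi\circ T=\lambda\phi\text{ almost everywhere on }X\setminus B_n\}.
$$
These spaces decrease, and their intersection is $H$ because $\mu(B_n)\to0$. This gives (2).

For (3), note that $\widehat g\in H_m$. By \eqref{eq:return}, $\lambda^{r_n}\widehat g(x)=\lambda^{r(x_{m+1},\ldots,x_n)}g(\tau_m(x))$. Each path of $E_{m,n}(u,v)$ extends down to $v_0$ in $h_m(u)$ ways, so the mean of this function over the paths from $v_0$ to $v$ is $(gN_{m,n})(v)$.
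\end{proof}

\begin{lemm}\label{lemm:sufficient}
If arbitrary vectors $g_n\in\CC^{V_n}$ satisfy \eqref{eq:series}, then $\widehat g_n$ converges in $L^1(\mu)$ to an element of $H$. In particular, if $\|g_n\|_\mu\not\to0$, then $\lambda$ is an eigenvalue for $\mu$.
\end{lemm}

\begin{proof}
The $n$-th term of \eqref{eq:series} is $\Delta_n=\|\widehat g_{n+1}-Q_{n+1}\widehat g_n\|_1$. For $n\geq m$,
$$
\widehat g_{n+1}-Q_{n+1}\widehat g_m=(\widehat g_{n+1}-Q_{n+1}\widehat g_n)+Q_{n+1}(\widehat g_n-Q_n\widehat g_m).
$$
By induction, $\|\widehat g_n-Q_n\widehat g_m\|_1\le\sum_{k\ge m}\Delta_k$, and therefore
$$
\limsup_{n\to\infty}\|\widehat g_n-Q\widehat g_m\|_1\le\sum_{k\ge m}\Delta_k\xrightarrow[m\to\infty]{}0.
$$
So $(\widehat g_n)$ is a Cauchy sequence in $L^1(\mu)$. Its limit is also the limit of $Q\widehat g_m$, and it belongs to $H$ since $\dim H\le1$.
\end{proof}

\subsection{A barrier lemma}
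For martingales the next statement is due to Sonin \cite{Son87}. We need it for a reverse submartingale, so we include a proof.

\begin{lemm}\label{lemm:barrier}
Let $(c_n;n\geq1)$ be random variables with values in $[0,1]$, each taking at most $d$ values. Assume that $\sum_n\EE(c_{n+1}-c_n)^2<\infty$ and that $n\mapsto\EE(c_n-t)^+$ is monotone for every real $t$. Then, for any $\alpha<\beta$, there are real numbers $t_n\in(\alpha,\beta)$ such that
$$
\sum_{n\geq1}\PP\bigl(\{c_n>t_n\}\,\triangle\,\{c_{n+1}>t_{n+1}\}\bigr)<\infty .
$$
\end{lemm}

\begin{proof}
Put $K=2^{2d+1}-1$ and $\eta=(\beta-\alpha)/(K+1)$. For $1\le k\le K$ define
$$
s_k=\alpha+k\eta,\qquad \varphi_k(x)=\Bigl(1-\frac{|x-s_k|}{\eta}\Bigr)^+,\qquad w_n(k)=\EE\varphi_k(c_n).
$$
Each $\varphi_k$ is a linear combination of three functions $(x-t)^+$. Thus $\sum_n|w_{n+1}(k)-w_n(k)|<\infty$. At any point at most two of the $\varphi_k$ are non zero, so the vector $w_n$ has at most $2d$ non zero entries.

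\smallskip
\emph{Removing small changes.} Set $\tilde w_1=w_1$ and
$$
\tilde w_{n+1}(k)=
\begin{cases}
\tilde w_n(k)&\text{if }\tilde w_n(k)/2\le w_{n+1}(k)\le2\tilde w_n(k),\\
w_{n+1}(k)&\text{otherwise.}
\end{cases}
$$
Then $\tilde w_n/2\le w_n\le2\tilde w_n$ for all $n$. For fixed $k$, the successive values of $\tilde w_n(k)$ form a subsequence of $(w_n(k))$, so they have finite total variation. Let $\theta_n$ be the largest value of $\max(\tilde w_n(k),\tilde w_{n+1}(k))$ over those $k$ with $\tilde w_n(k)\ne\tilde w_{n+1}(k)$, and let $\theta_n=0$ if there is no such $k$. When an entry changes, the larger of its two values is at most twice their difference. Hence $\sum_n\theta_n<\infty$.

\smallskip
\emph{Choosing the thresholds.} Given $n$, start with the interval $I=\{1,\ldots,K\}$. As long as $\tilde w_n$ is not identically zero on $I$, take the least $k\in I$ at which it attains its maximum over $I$. Then replace $I$ by the longer of the two intervals forming $I\setminus\{k\}$, choosing the left one in case of a tie. There are at most $2d$ steps, and after $j$ steps $\#I\ge2^{2d+1-j}-1$. So the final interval is not empty. Let $k_n$ be its least element and $t_n=s_{k_n}$.

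\smallskip
\emph{Counting the crossings.} Since $w_n(k_n)=0$, we have $|c_n-t_n|\ge\eta$ almost surely. Therefore
\begin{equation}\label{eq:cross1}
\PP\bigl(\{c_n>t_n\}\triangle\{c_{n+1}>t_n\}\bigr)\le\eta^{-2}\,\EE(c_{n+1}-c_n)^2 .
\end{equation}
The vectors $\tilde w_n$ and $\tilde w_{n+1}$ agree at every entry where one of them exceeds $\theta_n$. Consequently, the procedures for $n$ and $n+1$ make the same steps until they reach a common interval $I$ on which both vectors are at most $\theta_n$. This interval contains $k_n$ and $k_{n+1}$, so $\sum_{k\in I}\varphi_k=1$ on the segment joining $t_n$ and $t_{n+1}$. It follows that
\begin{equation}\label{eq:cross2}
\PP\bigl(\{c_{n+1}>t_n\}\triangle\{c_{n+1}>t_{n+1}\}\bigr)\le\sum_{k\in I}w_{n+1}(k)\le2K\theta_n .
\end{equation}
The right hand sides of \eqref{eq:cross1} and \eqref{eq:cross2} are summable, which proves the lemma.
\end{proof}

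\subsection{Towers adapted to an odometer}
Let $(Y,\nu,S)$, $r$ and $\pi$ be as in Theorem \ref{theo:model}. Call $p$ a \emph{period} if $\ZZ/p\ZZ$ is a quotient of $Z$. Let $\pi_p:Y\to\ZZ/p\ZZ$ be the induced map, so that $\pi_p\circ S=\pi_p+1$, and put $Y_p=\{\pi_p=0\}$. The space $Y$ is partitioned into \emph{$p$-columns} $\{y,Sy,\ldots,S^{p-1}y\}$, $y\in Y_p$.

A \emph{$p$-castle} is a partition of $Y$, modulo null sets, into towers $\{S^jF(v);\ 0\le j<h(v)\}$ indexed by $v\in\{0,\ldots,r'\}$, with $r'\le r$, such that $F(v)\subseteq Y_p$, $p$ divides $h(v)$ and $h(0)=p$. Tower $0$ may be empty, and the others must have positive measure.

\begin{lemm}\label{lemm:castle}
Let $p$ be a period, $\xi$ a finite partition and $0<\delta<1$. There is a $p$-castle whose levels can be labelled with atoms of $\xi$ so that the wrongly labelled points have measure less than $\delta$.
\end{lemm}

\begin{proof}
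Apply the definition in Section \ref{sec:rank} to the join of $\xi$ and the partition given by $\pi_p$, with error $\delta/4$ and heights at least $8p/\delta$. Replace the base $F$ of each tower by a set $F\cap\{\pi_p=c\}$ of maximal measure. As $\pi_p\circ S=\pi_p+1$, the correctly labelled part of any level of the original tower has measure at most $\nu(F\cap\{\pi_p=c\})$. So the reduced towers have total measure larger than $1-\delta/4$.

Now delete fewer than $p$ levels at each end of each tower, so that it becomes a union of $p$-columns. This loses measure at most $\delta/4$. Discard null towers. The complement is a union of $p$-columns of measure less than $\delta/2$. We take it as tower $0$ and label it arbitrarily. The wrongly labelled points have measure less than $\delta/2+\delta/4$.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{theo:main}}
From $N_{m,n+1}=N_{m,n}N_n$ we get
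$$
\Phi_{m,n+1}(v)\le\sum_{w\in V_n}\frac{h_n(w)M_{n+1}(w,v)}{h_{n+1}(v)}\,\Phi_{m,n}(w).
$$
The right hand side is a convex combination, so $\Phi^*_{m,n}$ is non increasing in $n$. By \eqref{eq:measure}, the same is true of $\Phi^\mu_{m,n}$.

For $u\in V_m$ let $\phi_u=\lambda^{-r_m}\mathbf 1_{\{\tau_m=u\}}$. Lemma \ref{lemm:proj} gives $|Q_n\phi_u|=|N_{m,n}(u,\tau_n)|$, and thus
\begin{equation}\label{eq:limit}
\Phi_{m,n}\circ\tau_n=\sum_{u\in V_m}|Q_n\phi_u|\xrightarrow[n\to\infty]{}\sum_{u\in V_m}|Q\phi_u|\qquad\text{in }L^2(\mu).
\end{equation}
The limit is constant, since every element of $H$ has constant modulus. Integrating, we see that this constant is $\Phi^\mu_m$. If $\lambda\notin\Eig_\mu$, then $Q=0$, which proves (2).

Suppose that $f\in H$ has modulus $1$. Then $|Q\phi_u|=|\langle f,\phi_u\rangle|$. As $\lambda^{r_m}f=f\circ T^{r_m}$, we have $\langle f,\phi_u\rangle=h_m(u)\int_{B_m(u)}f\,d\mu$ and
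\begin{equation}\label{eq:condexp}
\EE(f|\T_m)=\widehat\psi_m,\qquad\text{where }\psi_m(u)=\frac1{\mu(B_m(u))}\int_{B_m(u)}f\,d\mu .
\end{equation}
Hence $\Phi^\mu_m=\sum_u\mu(\tau_m=u)|\psi_m(u)|=\|\EE(f|\T_m)\|_1$. This tends to $1$ by the martingale convergence theorem. Since $\Phi^\mu_m\le\Phi^\mu_{m,n}\le1$, statement (1) follows. So does the first half of (3), because $\Phi^*_m\ge\Phi^\mu_m$.

Finally, assume that $\Phi^*_m>0$ for some $m$. There are $u\in V_m$, $c>0$ and, for infinitely many $n$, vertices $v_n\in V_n$ with $|N_{m,n}(u,v_n)|\ge c$. Choose $z_n\in B_n(v_n)$ and consider the measures
$$
\rho_n=\frac1{h_n(v_n)}\sum_{0\le j<h_n(v_n)}\delta_{T^{-j}z_n},\qquad
\omega_n=\frac1{h_n(v_n)}\sum_{0\le j<h_n(v_n)}\lambda^j\delta_{T^{-j}z_n}.
$$
We have $\omega_n(B_m(u))=N_{m,n}(u,v_n)/h_m(u)$. Along a subsequence, $\rho_n\to\rho$ and $\omega_n\to\omega$ weakly, with $|\omega|\le\rho$. As $B_m(u)$ is clopen, $\omega\ne0$. As $h_n(v_n)\to\infty$, the measure $\rho$ is invariant and $\int\phi\circ T\,d\omega=\lambda\int\phi\,d\omega$ for every continuous $\phi$. So the complex conjugate $F$ of $d\omega/d\rho$ is bounded, is not $\rho$-almost everywhere zero, and satisfies $F\circ T=\lambda F$ $\rho$-almost everywhere. By the ergodic decomposition, $F$ is an eigenfunction for some ergodic component of $\rho$. This completes the proof of (3). \qed

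\subsection{Proof of Corollaries \ref{coro:heavy} and \ref{coro:toeplitz}}
In Corollary \ref{coro:heavy}, (1) implies (2) because
$$
\delta\,(1-\Phi_{m,n}(v_n))\le1-\Phi^\mu_{m,n}.
$$
Clearly (2) implies (3). If (3) holds, the inequality $\Phi^\mu_{m,n}\ge\delta|N_{m,n}(u,v_n)|$ gives $\Phi^\mu_m>0$, and (1) follows.

The criterion of Corollary \ref{coro:toeplitz} follows from Theorem \ref{theo:main}, formula \eqref{eq:toeplitz} and the description of $\Eig_c$. To bound the index, take $\lambda_1,\ldots,\lambda_\ell\in\Eig_\mu$, distinct modulo $\Eig_c$, with eigenfunctions $f_i$ of modulus $1$. The set $B_m$ is invariant under $T^{p_m}$ and the numbers $\lambda_i^{p_m}$ are distinct. So the $f_i$ are orthonormal in $L^2(B_m,p_m\mu)$. Apply Bessel's inequality to the normalized indicator function of each $B_m(u)$ and add over $u$. By \eqref{eq:condexp}, this gives
$$
\sum_{i=1}^\ell\|\EE(f_i|\T_m)\|_2^2\le\#V_m .
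$$
The left hand side tends to $\ell$ as $m\to\infty$. \qed

\subsection{Proof of Theorem \ref{theo:series}}
The last assertion is proved in Section \ref{sec:example}. We prove the others here.

\subsubsection{The conditions are sufficient}
Lemma \ref{lemm:sufficient} shows that (2) implies (1). Assume (3), and put $g_n=\lambda^{k_n}$ on $W_n$ and $g_n=0$ elsewhere. By \eqref{eq:return}, $\widehat g_{n+1}(x)=\widehat g_n(x)$ whenever $x_{n+1}$ is coherent. Hence
$$
\|g_{n+1}-g_nN_n\|_\mu=\|Q_{n+1}(\widehat g_{n+1}-\widehat g_n)\|_1\le2\mu\{x;\ x_{n+1}\text{ is not coherent}\},
$$
and (2) holds. No bound on $\#V_n$ has been used.

\subsubsection{Constructing the sets $W_n$}
Assume (1) and $\#V_n\le d$. The case $\lambda=1$ is trivial, so let $\lambda\neq1$. Take $f\in H$ of modulus $1$ and $0<\varepsilon<1/4$.

If $\lambda$ is not a root of unity, let $D$ be the closed unit disc. If $\lambda$ has order $b$, then $f^b$ is constant and we may assume that $f^b=1$. In that case let $D$ be the convex hull of the $b$-th roots of unity, and put $\kappa=|1-\exp(2i\pi/b)|$. This set meets $\Sone$ only at the roots. So we can choose $\varepsilon$ small enough that every $z\in D$ with $|z|>1-2\varepsilon$ is at distance less than $\kappa/3$ from a root. In both cases $D$ is convex, satisfies $\lambda D=D$, and contains the values of $f$.

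Choose $m$ such that $F=\EE(f|\T_m)$ satisfies $\gamma=\|F\|_2^2>1-\varepsilon$. For $n\ge m$ put $G_n=Q_nF$. By \eqref{eq:condexp} and Lemma \ref{lemm:proj}, $G_n=\widehat\psi_n$ for a vector $\psi_n\in D^{V_n}$. From now on $\psi_n$ denotes this vector. Also,
\begin{equation}\label{eq:energy}
\sum_{n\ge m}\|G_{n+1}-G_n\|_2^2<\infty,\qquad G_n\to QF=\gamma f\quad\text{in }L^2(\mu).
\end{equation}
The function $c_n=|G_n|$ takes at most $d$ values, and $|c_{n+1}-c_n|\le|G_{n+1}-G_n|$. Moreover $c_{n+1}\le A_{n+1}c_n$, so by Jensen's inequality $\int(c_n-t)^+d\mu$ is non increasing in $n$ for every $t$. Lemma \ref{lemm:barrier} therefore provides thresholds $t_n\in(1-2\varepsilon,1-\varepsilon)$. Define
$$
W_n=\{v\in V_n;\ |\psi_n(v)|>t_n\},\qquad J_n=\mathbf 1_{\{\tau_n\in W_n\}}.
$$
Then
\begin{equation}\label{eq:barrier}
\sum_{n\ge m}\|J_{n+1}-J_n\|_1<\infty .
\end{equation}
Since $c_n\to\gamma>1-\varepsilon$ in measure, $\mu(\tau_n\in W_n)\to1$. The choices made at the levels $n<m$ play no role.

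\subsubsection{Constructing the phases}
Let $g_n=\psi_n/|\psi_n|$ on $W_n$ and $g_n=0$ elsewhere. Choose a smooth map $\Theta:\CC\to\CC$ that commutes with rotations, is bounded by $1$, and equals $z/|z|$ for $|z|\ge1/2$. Then $\widehat g_n=J_n\Theta(G_n)$.

Put $U=\lambda^{r_{n+1}}G_n$, so that $A_{n+1}U=\lambda^{r_{n+1}}G_{n+1}$. Expand $\Theta(U)$ by Taylor's formula at the point $A_{n+1}U$ and apply $A_{n+1}$. The linear term vanishes. Thus, for a constant $C$ depending only on $\Theta$,
$$
|Q_{n+1}\Theta(G_n)-\Theta(G_{n+1})|=|A_{n+1}\Theta(U)-\Theta(A_{n+1}U)|\le C\,A_{n+1}|G_n-G_{n+1}|^2 .
$$
Multiplication by $J_{n+1}$ commutes with $Q_{n+1}$, so
$$
\widehat g_{n+1}-Q_{n+1}\widehat g_n
=J_{n+1}\bigl(\Theta(G_{n+1})-Q_{n+1}\Theta(G_n)\bigr)+Q_{n+1}\bigl((J_{n+1}-J_n)\Theta(G_n)\bigr).
$$
We conclude that
$$
\|g_{n+1}-g_nN_n\|_\mu\le C\|G_{n+1}-G_n\|_2^2+\|J_{n+1}-J_n\|_1 .
$$
This is summable by \eqref{eq:energy} and \eqref{eq:barrier}, which proves (2).

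\subsubsection{Constructing the colourings}
Suppose that $\lambda$ has order $b$. For $v\in W_n$, let $k_n(v)$ be the residue such that $|\psi_n(v)-\lambda^{k_n(v)}|<\kappa/3$. Assume that $x_{n+1}$ is not coherent. Then either $J_n(x)\ne J_{n+1}(x)$, or $G_n(x)$ and $G_{n+1}(x)$ are within $\kappa/3$ of
$$
\lambda^{k_n(\tau_n(x))-r_n(x)}\quad\text{and}\quad\lambda^{k_{n+1}(\tau_{n+1}(x))-r_{n+1}(x)}
$$
respectively, and these two roots are distinct. In the second case $|G_{n+1}(x)-G_n(x)|>\kappa/3$. Hence
$$
\mu\{x;\ x_{n+1}\text{ is not coherent}\}\le\|J_{n+1}-J_n\|_1+9\kappa^{-2}\|G_{n+1}-G_n\|_2^2,
$$
and (3) follows. \qed

\subsection{Proof of Theorem \ref{theo:model}}
Put $\varepsilon_n=2^{-n}$. Fix an increasing sequence $(\xi_n)$ of finite partitions separating the points of $Y$. We construct by induction periods $p_1\mid p_2\mid\cdots$, such that every period divides some $p_n$, together with $p_n$-castles $\mathcal C_n$ and an ordered Bratteli diagram.

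The set $V_n$ will index the towers of $\mathcal C_n$, and $h_n(v)$ will be the height of tower $v$. We identify the levels of this tower, from bottom to top, with the paths from $v_0$ to $v$ in increasing order. This defines a map $\phi_n:Y\to E_{0,n}$. We write $\nu_n(v)$ for the measure of tower $v$. To start, take any period $p_1$ and any $p_1$-castle, and join $v_0$ to each $v\in V_1$ by $h_1(v)$ edges.

\subsubsection{Good blocks}
Assume that level $n$ is built, and let $R=2(p_n+\max_uh_n(u))$. Let $p>R$ be a period divisible by $p_n$. A \emph{block} is a word $\beta$ on $V_n$ that begins and ends with $0$ and satisfies $\sum_u|\beta|_uh_n(u)=p$. Here $|\beta|_u$ is the number of occurrences of $u$. A block is \emph{good} if it contains every letter and
\begin{equation}\label{eq:good}
\sum_{u\in V_n}\Bigl|\frac{|\beta|_uh_n(u)}{p}-\nu_n(u)\Bigr|<\varepsilon_n .
\end{equation}

For $y\in Y_p$, list the complete passages of $(S^jy)$ through towers of $\mathcal C_n$ that take place during the times $p_n\le j<p-p_n$. They leave uncovered two intervals at the ends of $[0,p)$. The lengths of these intervals are positive multiples of $p_n=h_n(0)$, with sum at most $R$. Filling them with the letter $0$ gives a block $\beta(y)$. We regard $\beta$ as a function on $Y$ that is constant on $p$-columns.

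The mean of an indicator function $\mathbf 1_A$ over $p$-columns tends to $\nu(A)$ in $L^1(\nu)$ as $p\to\infty$. Indeed, it differs by at most $2\ell/p$ from the mean over $p$-columns of $\ell^{-1}\sum_{j<\ell}\mathbf 1_A\circ S^j$, and the mean ergodic theorem applies to the latter. Apply this to the towers of $\mathcal C_n$, and recall that $\nu_n(u)>0$ for $u\neq0$. We see that for all large $p$ we have $R<\varepsilon_np$, and $\beta$ is good outside a set of measure less than $\varepsilon_n$.

Fix such a period $p=p_{n+1}$, divisible by the first $n$ periods. Wherever $\beta$ is not good, replace it by one fixed good block.

\subsubsection{The next level}
Apply Lemma \ref{lemm:castle} with $\delta=\varepsilon_n/p_{n+1}$ to the join of $\xi_{n+1}$ and the partition given by $\beta$. This defines $\mathcal C_{n+1}$ and $V_{n+1}$. As the word of $v\in V_{n+1}$, take the concatenation of the good blocks that label the levels $0,p_{n+1},2p_{n+1},\ldots$ of tower $v$. The number of paths from $v_0$ to $v$ is then the height of that tower, as required.

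The path $\phi_{n+1}(y)$ extends $\phi_n(y)$ unless one of three things happens: the block of $y$ was replaced, the first point of its column is wrongly labelled, or $y$ lies in one of the two end intervals of its column. Each of these sets has measure less than $\varepsilon_n$.

\subsubsection{The resulting system}
From level $2$ on, every word contains all letters, and begins and ends with $0$. So the diagram represents a minimal Cantor system $(X,T)$ of topological rank at most $r+1$.

Each word of level $n+1$ is a concatenation of good blocks. By \eqref{eq:measure} and \eqref{eq:good}, every invariant measure $\mu$ satisfies $\sum_u|\mu(\tau_n=u)-\nu_n(u)|<\varepsilon_n$. Two invariant measures thus differ by at most $2\varepsilon_n$ on $\T_n$, and $(X,T)$ is uniquely ergodic.

The map $\pi_X(x)=(-1-r_n(x)\bmod p_n)_n$ records the position of $x$ in its towers, counted from the bottom. Since $p_n$ divides all heights at level $n$, it is a topological factor map onto $Z$. If $\pi_X(x)=0$, then for every $n$ the point $x$ is at the beginning of a block of level $n+1$. So $(x_1,\ldots,x_n)$ is the minimal path to the vertex $0$. The fibre of $0$ is therefore a single point, and $\pi_X$ is almost one-to-one.

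\subsubsection{The isomorphism}
By the Borel-Cantelli Lemma, for almost every $y$ the following hold for all large $n$:
\begin{itemize}
\item $\phi_{n+1}(y)$ extends $\phi_n(y)$;
\item $y$ is not in the top level of its tower of $\mathcal C_n$ (the top levels have measure at most $1/p_n$);
\item the atom of $\xi_n$ containing $y$ is the one given by the label of $\phi_n(y)$.
\end{itemize}
The first property defines a measurable map $\phi:Y\to X$. The second gives $\phi\circ S=T\circ\phi$. The third shows that $\phi$ is injective on a set of full measure. So $\phi$ is an isomorphism onto $X$ with its unique invariant measure. By construction, $\pi_X\circ\phi=\pi$.

If $(X,T)$ were an odometer, the factor map $\pi_X$, having a one point fibre, would be injective. Then $\pi$ would be an isomorphism, which is excluded. By \cite{DM}, $(X,T)$ is a subshift. Being an almost one-to-one extension of $Z$, it is a Toeplitz subshift with maximal equicontinuous factor $Z$. \qed

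\subsection{Proof of Corollary \ref{coro:groups}}
The conditions are necessary, since $L^2(\mu)$ is separable and the maximal equicontinuous factor is an infinite odometer. Conversely, let $Y$ and $Z$ be the ergodic rotations on the dual groups of the discrete groups $G$ and $G_0$, having eigenvalue groups $G$ and $G_0$. Then $Z$ is an infinite odometer, and it is a proper factor of $Y$. By a theorem of del Junco \cite{dJ}, every non atomic ergodic system with discrete spectrum has rank one. Theorem \ref{theo:model} with $r=1$ gives the required subshift. Its topological rank is exactly two because it is not an odometer. The last assertion follows from the index bound in Corollary \ref{coro:toeplitz}. \qed

\section{Examples}

\subsection{Example 1: The series criterion needs bounded rank}\label{sec:example}
We prove the last assertion of Theorem \ref{theo:series}. The diagram imitates a random walk on a long segment. One end of the segment carries almost all the measure, and at the other end the phase is lost.

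\subsubsection{The diagram}
Let $L_k=2^k$ and let $a_k\ge4^k$ be even integers. Put $n_1=1$ and $n_{k+1}=n_k+a_k+1$. \emph{Stage $k$} consists of the levels $n_k\le n\le n_k+a_k$, and at these levels
$$
V_n=\{0,\ldots,L_k\}\times\ZZ/2\ZZ .
$$
Given $d_n\to\infty$, we have $\#V_n\le d_n$ for all large $n$ provided the $a_k$ grow fast enough. The root is joined to each vertex of $V_1$ by one edge.

Fix $k$ and write $L=L_k$ and $a=a_k$. For $n_k<n\le n_k+a$, the word of $(j,i)\in V_n$ has length $2a+1$ and is defined as follows.
\begin{itemize}
\item If $j=0$, it is $(1,i)^a(0,i)^{a+1}$.
\item If $0<j<L$, its first coordinates spell $(j-1)^a(j+1)^aj$, and its second coordinates are $i,i+1,i,\ldots,i$.
\item If $j=L$, its first coordinates spell $L^{2a}(L-1)$, and its second coordinates are $i,i+1,i,\ldots,i$.
\end{itemize}
To pass to the next stage, let
$$
w=(L,0)(L,1)\ (0,0)(0,1)\cdots(L-1,0)(L-1,1)\ \bigl((L,0)(L,1)\bigr)^{a-1}.
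$$
At level $n_{k+1}$, every vertex $(j,0)$ has the word $w\,(L,1)$ and every vertex $(j,1)$ has the word $(L,0)\,w$. These two words contain all letters, begin with $(L,0)$ and end with $(L,1)$. So we have a representation of Toeplitz type in which every $q_n$ is odd.

Take $\lambda=-1$. Then $N_n(u,v)=q_{n+1}^{-1}\sum_e(-1)^{\bar s(e)}$. The sum is over the occurrences of $u$ in the word of $v$, and $\bar s(e)$ counts the letters to their right.

\subsubsection{The measures}
Let $\mu$ be any ergodic measure. Let $\mathbf m$ be the vector of letter frequencies of $w$, that is, $\mathbf m(j,i)=1/(2L+2a)$ for $j<L$ and $\mathbf m(L,i)=a/(2L+2a)$. Counting letters shows that $M_n\mathbf m=(2a+1)\mathbf m$ for $n_k<n\le n_k+a$. By \eqref{eq:measure},
$$
\mu(\tau_n=u)\ge(1-1/a)\,\mathbf m(u)
$$
at the last level of the stage, and hence at all its levels. In particular, within stage $k$,
\begin{equation}\label{eq:masses}
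\mu(\tau_n=u)\ge\frac1{4a},\qquad\mu(\tau_n=(L,i))\ge\frac14,\qquad
\mu\bigl(\tau_n\notin\{L\}\times\ZZ/2\ZZ\bigr)\le\frac{L+1}a .
\end{equation}

\subsubsection{The number $-1$ is an eigenvalue}
In stage $k$ put $g_n(j,i)=(-1)^ij/L$. Between two levels of the stage, $(g_nN_n)(j,i)=g_{n+1}(j,i)$ for all $j<L$. For $j=0$ this uses the fact that $a$ is even. For $j=L$ the two sides differ by $1/((2a+1)L)$. So these $a$ steps contribute at most $1/L$ to \eqref{eq:series}.

At the step leading to stage $k+1$ we have $|(g_nN_n)(j,i)-(-1)^i|\le3L_k/a_k$. By \eqref{eq:masses}, this step contributes at most $3L_k/a_k+(L_{k+1}+1)/a_{k+1}$. Hence \eqref{eq:series} holds, and $\|g_n\|_\mu\to1$. By Lemma \ref{lemm:sufficient}, $-1\in\Eig_\mu$.

\subsubsection{Condition (2) fails}
Suppose now that $(W_n)$ and $(g_n)$ satisfy condition (2) of Theorem \ref{theo:series}. By Lemma \ref{lemm:sufficient}, $|\widehat g_n|$ converges in $L^1(\mu)$ to a non zero constant. As it takes only the values $0$ and $1$, we get $\mu(\tau_n\in W_n)\to1$. By \eqref{eq:masses}, for large $k$ the vertex $(L,0)$ belongs to $W_n$ at every level of stage $k$.

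Fix such a $k$ and a level $n$ with $n_k<n\le n_k+a-L$. Let $j\in\{0,\ldots,L\}$ be the least integer such that $v=(j,0)\in W_{n+j}$, and set
$$
z=(g_{n+j-1}N_{n+j-1})(v).
$$
\begin{itemize}
\item If $j=0$, cancellation in the word of $v$ gives $|z|\le1/(2a+1)\le 4/5$.
\item If $0<j<L$, then $g_{n+j-1}$ vanishes at $(j-1,0)$. This letter occurs $a/2$ times in the word of $v$, so $|z|\le4/5$.
\item If $j=L$, then $g_{n+j-1}$ vanishes at the last letter $(L-1,0)$ of the word of $v$, so $|z|\le1-1/(2a+1)$.
\end{itemize}
In all cases, \eqref{eq:masses} gives
$$
\mu(\tau_{n+j}=v)\,|g_{n+j}(v)-z|\ge\frac1{20a}.
$$
The level $n+j$ and the vertex $v$ determine $n$. So the $a-L\ge a/2$ choices of $n$ give different terms of \eqref{eq:series}. Every late stage thus contributes at least $1/40$ to the series, which is a contradiction.

\subsection{Example 2: An irrational eigenvalue in topological rank two}
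Let $\alpha$ be irrational. Let $G_0$ be the group of roots of unity whose order is a power of $2$, and let $G$ be generated by $G_0$ and $\exp(2i\pi\alpha)$. Corollary \ref{coro:groups} gives a uniquely ergodic Toeplitz subshift of topological rank two. It is an almost one-to-one extension of the dyadic odometer, and it is measure theoretically isomorphic to the product of this odometer with the rotation by $\alpha$.

By Corollary \ref{coro:toeplitz}, every Toeplitz type representation of this subshift has $\#V_n\to\infty$. So the theorem of \cite{DFM15} does not apply to it, whereas Theorem \ref{theo:main} applies to all of its representations.

\end{document}
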